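# Timelike topological censorship and causal wedge reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The causal wedge reconstruction conjecture concerns a free field on an asymptotically anti-de Sitter spacetime. It asserts that the boundary values on a region $Y$ determine the field on the intersection of the future and the past of $Y$. Unique continuation carries zeros along homotopies of timelike arcs, and such homotopies need not fill that intersection. We prove that the averaged null energy condition removes the obstruction: every timelike arc with endpoints at infinity can be deformed through timelike arcs into the conformal boundary. No symmetry or genericity is required. The conjecture follows for real analytic metrics, both for classical solutions and for the algebras of the free scalar field. An explicit analytic example shows that it is false without an energy condition, even when the bulk has no shortcuts and no hidden topology.

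## 1. Introduction

This paper is about the Klein–Gordon equation on asymptotically anti-de Sitter spacetimes. The question is where a solution must vanish when its data vanish on an open part of the conformal boundary.

**Hypothesis 1.1.**

**(i)** $\overline M=\mathbb R_t\times\Sigma$, where $\Sigma$ is a smooth manifold with boundary of dimension $d\ge2$. It carries a smooth metric $\bar g=-dt^2+h_t$ with $h_t$ Riemannian.

**(ii)** Set $\mathscr I=\mathbb R\times\partial\Sigma$ and $M=\overline M\setminus\mathscr I$. The physical metric on $M$ is $g=\Omega^{-2}\bar g$. The function $\Omega$ is smooth, positive on $M$, and vanishes on $\mathscr I$ with $d\Omega\ne0$.

**(iii)** The causal diamonds $J^+(p)\cap J^-(q)$ of $\overline M$ are compact.

Every globally hyperbolic spacetime with timelike boundary is conformal to one satisfying (i) and (iii) [AFS]. The slices need not be compact and $\mathscr I$ need not be connected, so black holes are allowed.

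**Definition 1.2.** An **arc** is a Lipschitz curve $t\mapsto(t,x(t))$ on a compact interval. Its **speed** is $|\dot x|_{h_t}$. It is **causal** if the speed is at most $1$ almost everywhere. It is **timelike** if it is $C^1$ with speed less than $1$. A **boundary arc** is an arc in $\mathscr I$. A **timelike homotopy** is a family of timelike arcs with fixed endpoints, continuous in the $C^1$ topology.

**Definition 1.3.** Suppose that $Y\subset\mathscr I$ is open. Its **causal wedge** is
$$W(Y)=I^+(Y)\cap I^-(Y)\cap M,$$
with future and past taken in $\overline M$. Its **timelike envelope** $E(Y)$ is the set of points of $M$ on arcs that are timelike homotopic to an arc in $Y$.

Clearly $E(Y)\subset W(Y)$. The next hypothesis is used only for unique continuation.

**Hypothesis 1.4.** $(M,g)$ is real analytic. Near each point of $\mathscr I$ there is a chart $(z,y)\in[0,z_1[\times\mathbb R^d$ of $\overline M$ in which
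$$g=z^{-2}\big(dz^2+k_{ij}(z,y)\,dy^idy^j\big),$$
with $k$ Lorentzian and analytic up to $z=0$.

Fix $\nu\ge0$ and set $P=\Box_g+d^2/4-\nu^2$ and $\Delta=d/2+\nu$. In such a chart, a distribution solution of $Pu=0$ is smooth in $z>0$ with values in $\mathcal D'_y$ [Hö, Theorem 4.4.8].

**Definition 1.5.** The **boundary data of $u$ vanish on $Y$** when $Y$ is covered by such charts in which $z^{-\Delta}u(z,\cdot)\to0$ in $\mathcal D'_y$ as $z\to0$.

Solutions behave like $z^{d/2\pm\nu}$, and the definition asks that both coefficients be zero. For a Dirichlet solution it says that the holographic boundary value is zero on $Y$.

**The conjecture.** Suppose that $Y$ is a domain of dependence in $\mathscr I$ or, more generally, is causally convex in $\mathscr I$. The *causal wedge reconstruction conjecture* says that a solution whose boundary data vanish on $Y$ vanishes on $W(Y)$. In quantum terms, the boundary fields in $Y$ generate the bulk fields in $W(Y)$. It grew from explicit formulas in exact anti-de Sitter space [HKLL] and the proposals in [BLR, HR]. See [Ka, Section 5.2] for a statement and [LL] for the algebraic form.

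For smooth metrics, Carleman estimates give vanishing near $Y$ when $Y$ is large enough [HS, CS]. For small $Y$, uniqueness can fail in the presence of a smooth potential [GS]. Dybalski and Wrochna [DW] reduce the quantum statement to the classical one. They observe that in the analytic case $u$ vanishes on some neighborhood of $Y$. These results do not identify the bulk region in a general spacetime.

**Timelike homotopies.** Le Rousseau and Rauch [LR] show that deformations of noncharacteristic nonspacelike hypersurfaces reach the same points as homotopies of timelike arcs. This turns a problem of unique continuation into one about the connected components of a space of curves. Their first doldrums example has two timelike arcs with common endpoints in different components, and uniqueness then fails on part of the double cone.

Envelopes also govern the timelike tube theorem [Bo, Ar, St, SW], which Witten applies to holography in [Wi, Section 3.4]. These methods reach $E(Y)$. The problem is whether $E(Y)=W(Y)$.

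**Energy conditions and censorship.** A **chord** is a null geodesic of $\bar g$ with both endpoints in $\mathscr I$ and all other points in $M$. After reparametrization it is a complete null geodesic of $g$.

**Hypothesis 1.6 (averaged null energy condition).** Every chord $\sigma$, with $g$-affine parameter $\lambda$, satisfies
$$\int_{-\infty}^{\infty}\operatorname{Ric}_g\Big(\frac{d\sigma}{d\lambda},\frac{d\sigma}{d\lambda}\Big)\,d\lambda\ \ge\ 0 .$$

The integral converges by (3.1) below. The hypothesis holds for Einstein metrics, and whenever the matter obeys the null energy condition.

Two classical theorems apply, under conditions of this kind, to a causal curve with endpoints in $\mathscr I$. Topological censorship [FSW, GSWW] deforms it into $\mathscr I$, through curves that need not be causal. The Gao–Wald theorem [GW] gives a causal curve in $\mathscr I$ with the same endpoints, but no deformation. Unique continuation needs more than both together.

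**Theorem 1.7 (Timelike Censorship Theorem).** *Under Hypotheses 1.1 and 1.6, every timelike arc with endpoints in $\mathscr I$ is timelike homotopic to a boundary arc.*

**Definition 1.8.** An open set $Y\subset\mathscr I$ is **admissible** when each timelike boundary arc with endpoints in $Y$ is timelike homotopic to an arc in $Y$.

Causally convex sets are admissible. They include domains of dependence and time bands. When $\mathscr I$ is Minkowski space, every convex open set is admissible, for example a thin cylinder about a timelike segment.

**Theorem 1.9 (causal wedge reconstruction).** *Suppose that Hypotheses 1.1 and 1.6 hold and that $Y$ is admissible. Then $E(Y)=W(Y)$. If Hypothesis 1.4 also holds and $u\in\mathcal D'(M)$ solves $Pu=0$, then the boundary data of $u$ vanish on $Y$ if and only if $u=0$ on $W(Y)$.*

The equality of the boundary and bulk von Neumann algebras is Corollary 4.3. The energy condition cannot be dropped.

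**Theorem 1.10.** *There is a spacetime with $d=2$ satisfying Hypotheses 1.1 and 1.4, and an interval in $\mathscr I$ with domain of dependence $Y$, such that the following hold.*

**(i)** *Points of $\mathscr I$ joined by a causal arc are joined by a causal boundary arc.*

**(ii)** *$\mathscr I$ is a deformation retract of $\overline M$.*

**(iii)** *For every $\nu\ge0$ there is a solution, with $z^{-\Delta}u$ smooth on $\overline M$, whose boundary data vanish on $Y$ and which does not vanish on $W(Y)$.*

**Remark 1.11.** Theorem 1.7 needs no analyticity. The statement about solutions does, and nothing is claimed about it for merely smooth metrics. Conformal metrics with logarithmic terms at $\mathscr I$ and interacting fields are not treated.

The closest earlier work is that of Engelhardt and Liu [EL]. Their Theorem 5 asserts that envelope and wedge coincide, and they derive reconstruction from it. Their standing assumption is property (i) above, and they attribute the required homotopy of causal curves to topological censorship. That theorem gives no such homotopy. Theorem 1.10 shows that the assertion is false under (i) and (ii), and Theorem 1.7 proves it from the energy condition.

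Several ideas below are borrowed. Fastest causal curves are the tool of [FSW, GW], and the study of curve spaces through arrival time goes back to Uhlenbeck [Uh]. Touching light cones are compared as in Galloway's maximum principle [Ga], which assumes pointwise signs for the expansions. Only an averaged condition is available here, and Lemma 3.2 replaces those signs. Total refocusing of chords is studied for other purposes in [PW].

**Outline.** Section 2 minimizes arrival time within a class of causal arcs. Section 3 shows that a minimizing chord can be slid into $\mathscr I$ and proves Theorem 1.7. Section 4 proves Theorem 1.9 and its quantum version. Section 5 constructs the example. Appendix A treats averages of arcs, and Appendix B proves uniqueness at the conformal boundary.

## 2. Arrival time and taut sets of arcs

Hypothesis 1.1 is assumed throughout. Extend $\bar g$ and $\Omega$ smoothly across $\mathscr I$. Geodesics and conjugate points are those of $\bar g$.

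Denote by $\mathcal C(p,q)$ the set of causal arcs from $p$ to $q$, with the uniform distance. Uniform limits of causal arcs are causal, so $\mathcal C(p,q)$ is compact by Ascoli's theorem. Each argument below takes place in a compact set $[0,T]\times K$. Choose $L>0$ so that there
$$|v|_{h_t}\le e^{L|t-t'|}\,|v|_{h_{t'}} .\tag{2.1}$$

**Definition 2.1.** A causal arc is **slack** if its speed is bounded by a constant less than $1$ on some interval of positive length. A subset of $\mathcal C(p,q)$ is **taut** if it is open, closed, and contains no slack arc.

### 2.1. First arrival

Suppose that $a=(0,x_a)$, $b=(c,x_b)$, and that $\mathcal K\subset\mathcal C(a,b)$ is nonempty, open and closed. For $x\in\mathcal K$, denote by $\tau(x)$ the least time such that $x=x_b$ on $[\tau(x),c]$. The function $\tau$ is lower semicontinuous, so it attains a minimum $\tau_*$.

**Lemma 2.2.** *If $\tau_*>0$, the restrictions to $[0,\tau_*]$ of the minimizers form a taut subset $\mathcal K_*$ of $\mathcal C\big(a,(\tau_*,x_b)\big)$.*

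*Proof.* Extension by the constant $x_b$ is continuous, and $\mathcal K_*$ is the inverse image of $\mathcal K$ under it. Thus $\mathcal K_*$ is open and closed.

Suppose that $x\in\mathcal K_*$ has speed at most $\kappa<1$ on $[t_1,t_2]$. Set $t_3=(t_1+t_2)/2$ and
$$\chi(t)=\begin{cases}0,& t\le t_1,\\ t-t_1,& t_1\le t\le t_3,\\ (t_3-t_1)e^{-L(t-t_3)},& t\ge t_3.\end{cases}$$
Extend $x$ by $x_b$ and define $x_\varepsilon(t)=x(t+\varepsilon\chi(t))$.

By (2.1), the speed of $x_\varepsilon$ on $[t_1,t_3]$ is at most $\kappa(1+O(\varepsilon))$. For $t\ge t_3$ it is at most $(1-L\varepsilon\chi)e^{L\varepsilon\chi}\le1$. For small $\varepsilon>0$, the arc $x_\varepsilon$ is therefore causal. It is close to $x$, so it belongs to $\mathcal K$. Since $\chi(\tau_*)>0$, one has $\tau(x_\varepsilon)<\tau_*$, a contradiction. ∎

### 2.2. Excursions into the bulk

**Lemma 2.3.** *Suppose that $p,q\in\mathscr I$, that $\mathcal K\subset\mathcal C(p,q)$ is taut, and that $\sigma\in\mathcal K$ lies in $M$ except at its endpoints. Then $\sigma$ is a chord, and no two points of $\sigma\cap M$ are conjugate along it.*

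*Proof.* Two standard facts are used.

First, in a convex normal neighborhood, the endpoints of a Lipschitz causal curve are joined by a timelike geodesic unless the curve is a null geodesic [Mi, Section 2]. If $\sigma$ fails to be a null geodesic near some point of $M$, replace a short subarc by that timelike geodesic. This gives slack arcs arbitrarily close to $\sigma$, which is impossible since $\mathcal K$ is open.

Null geodesics parametrized by $t$ solve a smooth differential equation on the bundle of null directions. That bundle is compact over $J^+(p)\cap J^-(q)$. Hence $\sigma$ is smooth up to its endpoints and is a chord.

Second, if a null geodesic segment contains, before its end, a point conjugate to its initial point, then there are timelike curves with the same endpoints arbitrarily close to it [ON, Proposition 10.48]. A conjugate pair in $\sigma\cap M$ would thus also give slack arcs close to $\sigma$. ∎

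## 3. Chords, refocusing, and timelike censorship

In this section Hypothesis 1.6 is assumed as well.

### 3.1. The energy condition and the index form

Suppose that $\sigma:[0,\ell]\to\overline M$ is a chord with $\bar g$-affine parameter $s$. Choose a parallel orthonormal frame $e_1,\dots,e_{d-1}$ of $\sigma'^\perp/\sigma'$. The Jacobi equation reads $J''+RJ=0$ with $R(s)$ symmetric. Define
$$\omega=\Omega\circ\sigma,\qquad r=\frac{\operatorname{tr}R}{d-1}=\frac{\operatorname{Ric}_{\bar g}(\sigma',\sigma')}{d-1},\qquad I(V)=\int_0^\ell|V'|^2-\langle RV,V\rangle\,ds .$$

The conformal change formulas give $d\lambda=\omega^{-2}ds$ and $\operatorname{Ric}_g(\sigma',\sigma')=(d-1)(r+\omega''/\omega)$. Since $\omega(0)=\omega(\ell)=0$, the integral in Hypothesis 1.6 equals
$$(d-1)\int_0^\ell\omega(\omega''+r\omega)\,ds=-\sum_{i}I(\omega e_i).\tag{3.1}$$
The energy condition is thus the inequality
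$$\sum_i I(\omega e_i)\le0 .\tag{3.2}$$

**Lemma 3.1.** *If a chord belongs to a taut set, then*
$$\omega''+r\omega=0,\qquad \omega'(0)>0>\omega'(\ell),$$
*and no interior point is conjugate to an endpoint.*

*Proof.* By Lemma 2.3 and Jacobi's criterion, $I\ge0$ on fields with compact support in $]0,\ell[$. By density, $I\ge0$ on $H^1_0(]0,\ell[)$. Then (3.2) shows that each $\omega e_i$ minimizes $I$, so it is a Jacobi field. That is, $\omega''\,\mathrm{Id}+\omega R=0$.

Taking the trace gives the equation for $\omega$. A nontrivial solution has only simple zeros, which gives the signs. The Jacobi fields vanishing at either endpoint are the combinations of the $\omega e_i$, and these have no interior zero. ∎

Now take any chord and $0<s_0<\ell$. Suppose that no point of $]0,s_0]$ is conjugate to $0$ and no point of $[s_0,\ell[$ is conjugate to $\ell$. Denote by $A_\pm$ the matrix solutions of the Jacobi equation with
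$$A_+(0)=0,\qquad A_-(\ell)=0,\qquad A_\pm(s_0)=\mathrm{Id}.$$
Then $\Theta^\pm=\operatorname{tr}A_\pm'(s_0)$ are the expansions, in the direction $\sigma'(s_0)$, of the future light cone of $\sigma(0)$ and the past light cone of $\sigma(\ell)$.

**Lemma 3.2.** *One has $\Theta^+\le\Theta^-$.*

*Proof.* Set $V_i=\omega(s_0)A_+e_i$ on $[0,s_0]$ and $V_i=\omega(s_0)A_-e_i$ on $[s_0,\ell]$. This field agrees with $\omega e_i$ at $0$, $s_0$ and $\ell$. On each of the two intervals, Jacobi fields minimize the index form among fields with the same boundary values. Integration by parts and (3.2) give
$$\omega(s_0)^2(\Theta^+-\Theta^-)=\sum_iI(V_i)\le\sum_iI(\omega e_i)\le0 .\qquad∎$$

### 3.2. Refocusing

Null vectors $\mathbf v$ are normalized by $dt(\mathbf v)=1$. Denote by $\sigma_{\mathbf v}$ the geodesic with initial vector $\mathbf v$.

**Proposition 3.3.** *Suppose that $\mathcal K\subset\mathcal C(p,q)$ is taut and contains the chord $\sigma=\sigma_{\mathbf v_0}$. For every null $\mathbf v$ at $p$ close to $\mathbf v_0$, the geodesic $\sigma_{\mathbf v}$ is a chord from $p$ to $q$ and belongs to $\mathcal K$.*

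*Proof.* **Step 1. Two light cones.** Fix an interior point $m_0=(t_0,x_0)$ of $\sigma$, with normalized tangent $\mathbf n_0$. By Lemma 3.1, $\sigma$ is transverse to $\mathscr I$ at both ends. Therefore each null vector $(m,\mathbf n)$ near $(m_0,\mathbf n_0)$ is tangent to a chord, whose endpoints depend smoothly on $(m,\mathbf n)$.

The absence of conjugate points required for Lemma 3.2 is an open condition, and it holds for $\sigma$. This yields smooth functions $\Theta^\pm(m,\mathbf n)$ with $\Theta^+\le\Theta^-$.

The null geodesics close to $\sigma$ that leave $p$ form a smooth null hypersurface $H^+$ near $m_0$. Those that arrive at $q$ form another, $H^-$. At a point $m\in H^\pm$ with generator $\mathbf n$, the expansion of $H^\pm$ is $\Theta^\pm(m,\mathbf n)$. Both hypersurfaces are graphs $t=f^\pm(x)$, and $f^+-f^-$ vanishes at $x_0$.

**Step 2. $f^+\ge f^-$ near $x_0$.** Otherwise there are points $x_n\to x_0$ with $f^+(x_n)<f^-(x_n)$. Follow the generator of $H^+$ from $p$ to $(f^+(x_n),x_n)$. Stay at $x_n$ until time $f^-(x_n)$. Then follow the generator of $H^-$ to $q$. These arcs are slack and converge to $\sigma$, which is impossible.

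**Step 3. The maximum principle.** If the graph $t=f(x)$ is null, then
$$h^{ij}(f(x),x)\,\partial_if\,\partial_jf=1 .\tag{3.3}$$
Its normalized generator is the gradient of $f-t$. This equals $\partial_t+n$, with $n^i=h^{ij}\partial_jf$.

The expansion is the trace of the Hessian of $f-t$ on the spatial vectors orthogonal to $n$. It equals $(h^{ij}-n^in^j)\partial_{ij}f$ plus a smooth function of $(x,f,df)$. Differentiating (3.3) along $n$ shows that $n^in^j\partial_{ij}f$ is also a smooth function of $(x,f,df)$. The expansion therefore has the form
$$h^{ij}(f,x)\,\partial_{ij}f+B(x,f,df),$$
with $B$ smooth and the same for all null graphs.

The pair $(m,\mathbf n)$ is a smooth function of $(x,f,df)$. Set $G=\Theta^--B$. Step 1 gives
$$h^{ij}(f^+,x)\partial_{ij}f^+\le G(x,f^+,df^+),\qquad h^{ij}(f^-,x)\partial_{ij}f^-=G(x,f^-,df^-).$$
By Step 2, $w=f^+-f^-\ge0$, and $w$ and $dw$ vanish at $x_0$. Subtracting the two relations yields
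$$h^{ij}(f^+,x)\,\partial_{ij}w\le C(w+|dw|)$$
near $x_0$. Hopf's strong maximum principle implies that $w=0$ near $x_0$.

**Step 4. End of proof.** Near $m_0$ one has $H^+=H^-$, so their generators coincide. For $\mathbf v$ close to $\mathbf v_0$, the geodesic $\sigma_{\mathbf v}$ is thus a chord ending at $q$. It is close to $\sigma$, so it belongs to $\mathcal K$. ∎

### 3.3. Sliding a chord into the boundary

**Proposition 3.4.** *A taut set $\mathcal K\subset\mathcal C(p,q)$ that contains a chord contains a boundary arc.*

*Proof.* Denote by $S$ the set of normalized null vectors at $p$ with $d\Omega(\mathbf v)\ge0$. It is a closed hemisphere of dimension $d-1\ge1$. So it is connected and contains vectors tangent to $\mathscr I$.

Denote by $D$ the set of $\mathbf v\in S$ for which $\sigma_{\mathbf v}$ is a chord from $p$ to $q$ belonging to $\mathcal K$. It is nonempty, and it is open by Proposition 3.3. By Lemma 3.1 it contains no vector tangent to $\mathscr I$. Therefore $D$ is not closed, and there are $\mathbf v_n\in D$ converging to some $\mathbf v\in S\setminus D$.

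The chords $\sigma_{\mathbf v_n}$ lie in a compact diamond, so they converge smoothly to $\sigma_{\mathbf v}$. Since $\mathcal K$ is closed, $\sigma_{\mathbf v}\in\mathcal K$. Passing to the limit in Lemma 3.1 shows that along $\sigma_{\mathbf v}$,
$$\omega\ge0,\qquad\omega''+r\omega=0 .$$
A nontrivial nonnegative solution has no interior zero. In that case $\sigma_{\mathbf v}$ would be a chord and $\mathbf v$ would belong to $D$. Hence $\omega\equiv0$, and $\sigma_{\mathbf v}$ is a boundary arc. ∎

**Proposition 3.5.** *If $a,b\in\mathscr I$, every nonempty open and closed subset $\mathcal K$ of $\mathcal C(a,b)$ contains a boundary arc.*

*Proof.* Use the notation of Lemma 2.2. If $\tau_*=0$, then $\mathcal K$ contains the constant arc $x=x_b$, which lies in $\mathscr I$. Otherwise choose $\gamma$ minimizing $\int\Omega(\gamma(t))\,dt$ on the compact set $\mathcal K_*$.

Suppose that $\gamma$ is not a boundary arc. Take a maximal open interval on which it lies in $M$. The corresponding subarc $\sigma$ has endpoints $p,q\in\mathscr I$. Denote by $\mathcal L$ the set of arcs in $\mathcal C(p,q)$ that give an element of $\mathcal K_*$ when substituted for $\sigma$.

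Substitution is continuous and preserves slackness, so $\mathcal L$ is taut. By Lemma 2.3, $\sigma$ is a chord. By Proposition 3.4, $\mathcal L$ contains a boundary arc. Substituting that arc lowers the integral, a contradiction.

Thus $\gamma$ is a boundary arc. So is its extension by $x_b$, which belongs to $\mathcal K$. ∎

### 3.4. Proof of the Timelike Censorship Theorem 1.7

Suppose that $x_0$ is a timelike arc from $a=(0,x_a)$ to $b=(T,x_b)$, with $a,b\in\mathscr I$. Choose $L$ for the diamond $J^+(a)\cap J^-(b)$.

**Step 1. A delay map.** Set $\psi(s)=s+\delta(e^{2Ls}-1)$. For small $\delta>0$,
$$\kappa:=\max_{[0,T]}\ \frac{e^{L(\psi(s)-s)}}{\psi'(s)}<1 .$$
Define $c<T$ by $\psi(c)=T$, and set $b'=(c,x_b)$.

For $x\in\mathcal C(a,b')$, define $\mathsf Dx=x\circ\psi^{-1}$. By (2.1), this is an arc from $a$ to $b$ with speed at most $\kappa$. The map $\mathsf D$ is continuous and sends boundary arcs to boundary arcs.

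The speed of $x_0$ has a maximum less than $1$. So $x_0\circ\psi\in\mathcal C(a,b')$ for small $\delta$. Fix such a $\delta$. Then $x_0=\mathsf D(x_0\circ\psi)$.

**Step 2. An open and closed set.** Choose $\kappa'\in\,]\kappa,1[$. Denote by $\mathcal T$ the set of $C^1$ arcs from $a$ to $b$ with speed at most $\kappa'$. Split it into the set $\mathcal T_0$ of arcs timelike homotopic to $x_0$ and the complement $\mathcal T_1$.

By Lemma A.1(i), the uniform closures of $\mathcal T_0$ and $\mathcal T_1$ are disjoint. By Lemma A.1(ii), they cover the range of $\mathsf D$. Therefore $\mathcal K=\mathsf D^{-1}(\overline{\mathcal T_0})$ is open and closed in $\mathcal C(a,b')$. It contains $x_0\circ\psi$.

**Step 3. End of proof.** Proposition 3.5 gives a boundary arc $x\in\mathcal K$. By Lemma A.1(ii), $\mathsf Dx$ is a limit of boundary arcs in $\mathcal T$. Since $\mathsf Dx\notin\overline{\mathcal T_1}$, some of them belong to $\mathcal T_0$. ∎

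## 4. Unique continuation and causal wedges

### 4.1. From the boundary to the envelope

The next two propositions assume Hypotheses 1.1 and 1.4, but no energy condition.

**Proposition 4.1.** *If $Pu=0$ and the boundary data of $u$ vanish on $Y$, then $u=0$ on $\mathcal O\cap M$ for some neighborhood $\mathcal O$ of $Y$ in $\overline M$.*

This is a Holmgren theorem for a Fuchsian operator, of the type proved by Baouendi and Goulaouic [BG]. Appendix B gives a direct proof.

The second proposition is the principle of [LR]. Their argument of inflating a tube is repeated because $u$ is only a distribution.

**Proposition 4.2.** *Suppose that $Pu=0$ and that $(x_s)_{0\le s\le1}$ is a timelike homotopy in $M$. If the arc $x_0$ does not meet $\operatorname{supp}u$, then no arc $x_s$ does.*

*Proof.* Otherwise there is a first $s_*>0$ whose arc meets $\operatorname{supp}u$, at a point $(t_*,x_*)$. This point is not an endpoint.

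Work in coordinates near $x_*$. There are $\rho,\beta>0$ such that, for $s$ near $s_*$, the vector $(1,\dot x_s(t)+\xi)$ is timelike at $(t,x)$ whenever
$$|t-t_*|\le\rho,\qquad|x-x_s(t)|\le2\beta\rho,\qquad|\xi|\le2\beta .$$
Fix such an $s<s_*$ with $|x_s(t_*)-x_*|<\beta\rho$. For $0\le\mu\le1$, define the tube
$$T_\mu=\Big\{|t-t_*|\le\rho,\quad|x-x_s(t)|\le\eta+\mu\beta\big(\rho-(t-t_*)^2/\rho\big)\Big\}.$$
Choose $\eta\in\,]0,\beta\rho[$ so small that $T_0$ misses $\operatorname{supp}u$.

The tube $T_1$ contains $(t_*,x_*)$, so there is a first $T_\mu$ that meets $\operatorname{supp}u$. The ends of the tubes lie in $T_0$, so the contact occurs on the lateral boundary. That boundary is a $C^1$ hypersurface with a timelike tangent vector. It is therefore noncharacteristic, and $u=0$ on one side of it. Holmgren's theorem [Hö, Theorem 8.6.5] implies that $u=0$ near the contact point, a contradiction. ∎

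### 4.2. Proof of Theorem 1.9

Suppose that $m\in W(Y)$. There are piecewise timelike arcs from $Y$ to $m$ and from $m$ to $Y$. By Lemma A.1(ii) they can be taken smooth, with $x$ constant near $m$. Their union is a timelike arc through $m$.

By Theorem 1.7, this arc is timelike homotopic to a boundary arc. By admissibility, it is timelike homotopic to an arc in $Y$. This proves that $E(Y)=W(Y)$. Denote the homotopy by $(x_s)$, with $x_0$ in $Y$.

Suppose that the boundary data of $u$ vanish on $Y$, and take $\mathcal O$ from Proposition 4.1. Choose a vector field on $\Sigma$ that points strictly inward along $\partial\Sigma$ and vanishes near the projection of $m$. Denote its flow by $\Phi_\varepsilon$.

For small $\varepsilon>0$, the arcs $\Phi_\varepsilon\circ x_s$ form a timelike homotopy in $M$. The first arc lies in $\mathcal O$ and the last passes through $m$. Proposition 4.2 shows that $m\notin\operatorname{supp}u$.

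Conversely, $W(Y)$ contains the part in $M$ of a neighborhood of $Y$. So if $u=0$ on $W(Y)$, its boundary data vanish on $Y$. ∎

### 4.3. Algebras of the free field

A quasifree state of the free field is described by a complex Hilbert space $\mathfrak h$ and a continuous real linear map $\mathsf K:C_c^\infty(M;\mathbb R)\to\mathfrak h$ with $\mathsf KP=0$. The smeared field is $\phi(\mathsf Kf)$, where $\phi$ is the Segal field on the Fock space of $\mathfrak h$. Each $\eta\in\mathfrak h$ gives a distribution solution $u_\eta=\operatorname{Re}\langle\eta,\mathsf K\,\cdot\,\rangle$.

Suppose that the boundary field exists. This means that, in an atlas of charts as in Hypothesis 1.4, each real test function $f(y)$ has a vector $\mathsf K_\partial f\in\mathfrak h$ with
$$\lim_{z\to0}\big\langle z^{-\Delta}u_\eta(z,\cdot),f\big\rangle=\operatorname{Re}\langle\eta,\mathsf K_\partial f\rangle\qquad\text{for all }\eta\in\mathfrak h .$$
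This holds for the Dirichlet field in the states considered in [DW].

**Corollary 4.3.** *Under Hypotheses 1.1, 1.4 and 1.6, for every admissible $Y$,*
$$\{e^{i\phi(\mathsf K_\partial f)}:\operatorname{supp}f\subset Y\}''=\{e^{i\phi(\mathsf Kf)}:\operatorname{supp}f\subset W(Y)\}''.$$

*Proof.* The duality argument is that of [DW]. A vector $\eta$ is real orthogonal to the vectors $\mathsf K_\partial f$ on the left exactly when the boundary data of $u_\eta$ vanish on $Y$. It is real orthogonal to the vectors $\mathsf Kf$ on the right exactly when $u_\eta=0$ on $W(Y)$.

By Theorem 1.9, the two families have the same closed real span. The Weyl relations and the strong continuity of $\eta\mapsto e^{i\phi(\eta)}$ imply that they generate the same von Neumann algebra. ∎

## 5. An example with a fast lane

The example adapts the first doldrums example of [LR], in which a wave circling a cylinder misses one of two timelike arcs. Here the second route is a fast lane deep in the bulk. The metric is of the plane wave type studied by Siklos [Si].

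*Proof of Theorem 1.10.* **Step 1. The metric.** On $\overline M=\mathbb R_t\times(\mathbb R/2\pi\mathbb Z)_\theta\times[0,\infty[_z$, define
$$g=z^{-2}\big(dz^2-dt^2+d\theta^2-F(z)(dt-d\theta)^2\big),$$
where
$$F=\frac{9\,Q}{5(1+Q^2)},\qquad Q(z)=\Big(\frac z2\Big)^8(z^2-3).$$
Then $F$ is analytic, $F=O(z^8)$ at $0$, $|F|\le9/10$, and $F(2)=9/10$. On $[0,\sqrt3]$ one has $-0.08\le Q\le0$, so $F\le0$ there. Everywhere, $F\ge-0.15$.

Hypothesis 1.4 and property (ii) are clear. Replacing $\theta$ by $\theta+tF/(1-F)$ and taking $\Omega=z\sqrt{1-F}$ gives the form in Hypothesis 1.1. Causal arcs have bounded speeds in the coordinates $(t,\theta,z)$, so diamonds are compact.

The boundary is the flat cylinder. Set $Y=\{|t|+|\theta|<3\}$. Since $3<\pi$, this is the domain of dependence of the interval $\{t=0,\ |\theta|<3\}$.

**Step 2. There are no shortcuts.** Where $z\le\sqrt3$ one has $F\le0$, so causal arcs satisfy $\dot z^2+\dot\theta^2\le1$. A causal arc that stays in this region projects to a causal boundary arc.

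An arc from $\mathscr I$ to $\mathscr I$ that leaves the region takes time at least $2\sqrt3>\pi$. Any two points of the cylinder separated by that much time are causally related in $\mathscr I$. This proves (i).

**Step 3. An arc around the lane.** Start at $(t,\theta,z)=(-2.6,0,0)$ and follow three segments.

1. Move to $z=2$ with $\dot z=0.9$. This is timelike since $0.81-1-F<0$.
2. Go once around the circle with $\dot\theta=-10$. This is timelike since $99-0.9\cdot121<0$.
3. Return to $z=0$ with $\dot z=-0.9$.

The trip lasts $40/9+\pi/5<5.1$, so it ends in $Y$. The second segment therefore lies in $W(Y)$. Along it, $\xi=t-\theta$ increases by more than $2\pi$.

**Step 4. The solution.** The $(t,\theta)$ block of $z^2g$ has determinant $-1$ and inverse
$$\begin{pmatrix}F-1&F\\F&1+F\end{pmatrix}.$$
Its coefficients depend only on $z$, and $d\xi$ is null for it. Therefore, for every smooth $2\pi$-periodic $f$, the function $u=z^\Delta f(t-\theta)$ satisfies
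$$\Box_gu=\Delta(\Delta-2)u=(\nu^2-1)u,$$
that is, $Pu=0$.

Choose $f=0$ on $[-3,3]$ and $f(\pi)=1$. On $Y$ one has $|\xi|<3$, so the boundary data of $u$ vanish there. By Step 3, $u$ does not vanish on $W(Y)$. This proves (iii). ∎

**Remark 5.1.** The growth of $u$ as $z\to\infty$ plays no role, since $W(Y)$ is relatively compact in $\overline M$.

The arc of Step 3 winds once around the circle. Every causal boundary arc with the same endpoints lies in the contractible set $Y$. So the arc is homotopic to a boundary curve, but not to a causal one. By Theorem 1.9, the metric violates Hypothesis 1.6.

## Appendix A. Averages of arcs

The following lemma rests on the convexity of timelike cones, as does the smoothing argument in [LR].

**Lemma A.1.** *Suppose that $a,b\in\overline M$ and $0<\kappa<\kappa'<1$. Denote by $\mathcal T$ the set of $C^1$ arcs from $a$ to $b$ with speed at most $\kappa'$.*

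**(i)** *There is $\varepsilon>0$ such that two arcs in $\mathcal T$ at distance less than $\varepsilon$ are timelike homotopic.*

**(ii)** *An arc from $a$ to $b$ with speed at most $\kappa$ is a uniform limit of smooth arcs in $\mathcal T$ with $x$ constant near both ends. If it is a boundary arc, they can be taken to be boundary arcs.*

*Proof.* All these arcs lie in a compact set $[t_a,t_b]\times K$. Embed $\Sigma$ in a closed Euclidean half-space $\mathbb H$, as a product near $\partial\Sigma$, with $\partial\Sigma=\Sigma\cap\partial\mathbb H$. Near $K$, the nearest point projection $\Pi$ onto $\Sigma$ is smooth and maps $\partial\mathbb H$ into $\partial\Sigma$.

Suppose that $x\in K$, $v\in T_x\Sigma$ and $|v|_{h_t}\le1$. Since $d\Pi_xv=v$,
$$|d\Pi_{x'}v|_{h_{t'}}\le|v|_{h_t}+C\big(|x'-x|+|t'-t|\big)\tag{A.1}$$
for $(t',x')$ near $(t,x)$. The left side is a convex function of $v$ in the ambient space.

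For (i), use the homotopy $\Pi((1-s)x_0+sx_1)$. By (A.1) and convexity, its speed is at most $\kappa'+C\varepsilon$.

For (ii), first reparametrize $x$ so that it is constant for a time $\eta$ at each end and is run at a uniformly faster rate in between. By (2.1), its speed is at most $\kappa+O(\eta)$. Extend it by constants, mollify in $t$ at scale $\eta/2$, and apply $\Pi$. By (A.1) and convexity, the speed is still at most $\kappa+O(\eta)$. Averaging preserves both $\mathbb H$ and $\partial\mathbb H$. Let $\eta\to0$. ∎

## Appendix B. Uniqueness at the conformal boundary

*Proof of Proposition 4.1.* Work in a chart as in Definition 1.5, centered at a point of $Y$. Choose $\rho>0$ and shrink $z_1$ so that two conditions hold. The coefficients below are bounded and holomorphic in the complex ball $|y|<10\rho$. The real ball $\mathbb B$ of that radius is relatively compact in $Y$ and in the chart.

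**Step 1. Vanishing to infinite order.** Write $u=z^{d/2}|\det k|^{-1/4}w$. The equation becomes
$$(z\partial_z)^2w-\nu^2w=f,\qquad f=z\,q\,w+z^2\mathsf Qw .\tag{B.1}$$
Here $q$ is analytic, and $\mathsf Q$ is a second-order operator in $y$ with analytic coefficients.

By hypothesis, $w=o(z^\nu)$ in $\mathcal D'$. The Banach–Steinhaus theorem gives $w=O(z^\nu)$ in $H^{-s}(\mathbb B)$ for some $s$.

Suppose that $w=O(z^\mu)$ in $H^{-s}(\mathbb B)$ with $\mu\ge\nu$. Then $f=O(z^{\mu+1})$ in $H^{-s-2}(\mathbb B)$, and
$$w(z)=\int_0^z\frac{\sinh\big(\nu\log(z/\zeta)\big)}{\nu}\,f(\zeta)\,\frac{d\zeta}{\zeta},$$
where the kernel is $\log(z/\zeta)$ if $\nu=0$. Indeed, the difference of the two sides solves the homogeneous equation and is $o(z^\nu)$, so it is zero.

Thus $w$ and $z\partial_zw$ are $O(z^{\mu+1})$ in $H^{-s-2}(\mathbb B)$. By induction, for each $N$ they are $O(z^N)$ in some Sobolev space.

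Set $v=z^{1/2}w$ and $V=(v/z,\partial_zv,\nabla_yv)$. Then $V$ has the same vanishing property. By (B.1) it solves a system
$$\partial_zV=z^{-1}AV+\sum_jB_j\,\partial_{y_j}V,$$
with $A$ and the $B_j$ bounded and holomorphic in $y$.

**Step 2. The transposed system.** For $0<z\le z_0$ and entire data $U^0$, consider
$$\partial_zU=-z^{-1}A^{\mathsf t}U+\sum_j\partial_{y_j}(B_j^{\mathsf t}U),\qquad U(z_0)=U^0 .$$
Denote by $\mathsf E(z,\zeta,y)$ the fundamental matrix of the terms of order zero. It is holomorphic in $y$. By Gronwall's inequality there is $N$ with $|\mathsf E|\le(\zeta/z)^N$ for $z\le\zeta$.

Seek $U=\sum_nU_n$, where
$$U_0=\mathsf E(z,z_0)U^0,\qquad U_{n+1}(z)=-\int_z^{z_0}\mathsf E(z,\zeta)\sum_jB_j^{\mathsf t}\,\partial_{y_j}U_n(\zeta)\,d\zeta .$$
Apply Cauchy's inequality $n$ times, on balls whose radii increase by $\rho/n$. For complex $y$ with $|y|<9\rho$, this gives
$$|U_n(z,y)|\le\Big(\frac{z_0}{z}\Big)^N\frac{(Cnz_0/\rho)^n}{n!}\sup_{|y'-y|\le\rho}|U^0(y')| .$$
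Since $n^n\le e^nn!$, the series converges when $z_0\le\rho/(2eC)$. Its sum solves the system, and
$$|U(z,y)|\le2(z_0/z)^N\sup_{|y'-y|\le\rho}|U^0(y')| .\tag{B.2}$$

**Step 3. Duality.** Choose $\chi\in C_c^\infty(\{|y|<7\rho\})$ equal to $1$ on $\{|y|\le6\rho\}$. The two systems give
$$\frac{d}{dz}\langle V,\chi U\rangle=-\sum_j\big\langle V,(\partial_{y_j}\chi)B_j^{\mathsf t}U\big\rangle .$$
By (B.2) and Cauchy's inequality, all $y$-derivatives of $U$ are $O(z^{-N})$ on $\operatorname{supp}\chi$. By Step 1, $V=O(z^{N+1})$ in some $H^{-s}(\mathbb B)$. Integration from $0$ to $z_0$ therefore yields
$$\langle V(z_0),\chi U^0\rangle=-\sum_j\int_0^{z_0}\big\langle V,(\partial_{y_j}\chi)B_j^{\mathsf t}U\big\rangle\,dz .\tag{B.3}$$

Take $U^0=\lambda^{d/2}e^{-\pi\lambda(y-y_0)^2}\mathbf e$, with $\mathbf e$ a constant vector and $y_0$ real, $|y_0|\le\rho$. For complex $y'$ within $2\rho$ of $\operatorname{supp}d\chi$,
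$$\operatorname{Re}(y'-y_0)^2\ge9\rho^2-4\rho^2=5\rho^2 .$$
By (B.2), the right side of (B.3) tends to $0$ as $\lambda\to\infty$, uniformly in $y_0$. The left side, as a function of $y_0$, tends to $\chi V(z_0)\cdot\mathbf e$ in $\mathcal D'$.

Hence $V(z_0)=0$ on $\{|y|<\rho\}$ for every small $z_0>0$. ∎
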